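\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\oP}{\overline{P}}
\newcommand{\oQ}{\overline{Q}}
\DeclareMathOperator{\spa}{span}

\title{Reconfiguration of Basis Pairs in Regular Matroids\\ via Near-Tight Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'erczi, M\'atrav\"olgyi and Schwarcz proved that any two compatible basis pairs of a regular matroid of rank $r\geq 2$ are connected by at most $2r^2$ symmetric exchanges, that no element needs to be used more than $4(r-1)$ times, and that the exchanges can be found in polynomial time. They also proved Gabow's serial exchange conjecture for regular matroids. We give a shorter proof of both theorems. Their separate arguments for 2-sums, triads and 3-sums are replaced by one lifting lemma, which holds in every matroid and applies to any set $A$ with $|A|=2r(A)-1$. Seymour's decomposition theorem is needed only to find a suitable set of this kind. The proof gives the slightly better bound $2r(r-1)$, and it allows the element exchanged last in Gabow's conjecture to be prescribed.
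\end{abstract}

\section{Introduction}
\label{sec:intro}

Any basis of a matroid can be turned into any other by replacing one element at a time. The problem is much harder when two bases move together, each receiving what the other gives up. Let $\cX=(X_1,X_2)$ be an ordered pair of bases. If $e\in X_1-X_2$ and $f\in X_2-X_1$ are such that $X_1-e+f$ and $X_2-f+e$ are bases, then passing to this new pair is a \emph{symmetric exchange}. Such a step preserves the union and the intersection of the two bases. Two pairs with the same union and the same intersection are called \emph{compatible}. White~\cite{white} conjectured, for sequences of bases of any length, that there is no further obstruction. For pairs, the statement is the following.

\begin{conj}[White]\label{conj:white}
Any two compatible basis pairs are connected by symmetric exchanges.
\end{conj}

A question of Gabow~\cite{gabow} concerns the case when the two bases have to trade places, and asks for a sequence in which every element moves only once.

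\begin{conj}[Gabow]\label{conj:gabow}
If $X_1$ and $X_2$ are disjoint bases of a matroid of rank $r$, then $r$ symmetric exchanges suffice to turn $(X_1,X_2)$ into $(X_2,X_1)$.
\end{conj}

B\'erczi, M\'atrav\"olgyi and Schwarcz~\cite{bms} proved both statements for regular matroids. Larson~\cite{larson} has since shown that Conjecture~\ref{conj:white} fails for a binary matroid of rank nine. The purpose of this paper is to give a short proof of the regular case, in which the use of regularity is confined to one structural statement.

\subsection{Our Results}
\label{sec:results}

In the algorithmic statements, the matroid is accessed through an independence oracle, and both the oracle calls and the other elementary steps are counted. The first theorem is the main result of~\cite{bms}, with $2r(r-1)$ in place of $2r^2$.

\begin{thm}\label{thm:white}
Let $\cX$ and $\cY$ be compatible basis pairs of a regular matroid of rank $r\geq 2$. Then $\cX$ can be transformed into $\cY$ by at most $2r(r-1)$ symmetric exchanges so that no element takes part in more than $4(r-1)$ of them. The exchanges can be found in polynomial time.
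\end{thm}

The second theorem is Conjecture~\ref{conj:gabow} for regular matroids, with control over the last step. In~\cite{bms}, this stronger form was proved for graphic matroids.

\begin{thm}\label{thm:gabow}
Let $X_1$ and $X_2$ be disjoint bases of a regular matroid of rank $r$, and let $h\in X_1\cup X_2$. Then $(X_1,X_2)$ can be transformed into $(X_2,X_1)$ by $r$ symmetric exchanges, the last of which uses $h$. The exchanges can be found in polynomial time.
\end{thm}

\subsection{Overview of Techniques}
\label{sec:techniques}

We may assume that the two bases partition the ground set, and we view them as color classes.

\paragraph{Near-Tight Sets}
A set $A$ with $|A|=2r(A)-1$ behaves like a single element. One color class spans $A$, and we regard its color as the color of $A$. Replacing $A$ by an actual element $e$ gives a smaller minor. Whenever an exchange sequence in this minor recolors $e$, we recolor \emph{all} of $A$, using Theorem~\ref{thm:gabow} in a second minor. Each element of $A$ is then used exactly as often as $e$ was. This argument needs no assumption on the matroid or on the connectivity of $A$. It is the induction step for Theorem~\ref{thm:gabow}, and Theorem~\ref{thm:gabow} in turn supplies the recolorings needed for Theorem~\ref{thm:white}.

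\paragraph{Finding a Near-Tight Set}
Apart from standard base cases and reductions, a suitable set $A$ is obtained as a minimal side of a 3-separation. Minimality lets us apply Seymour's theorem to that side, and a degree count shows that it is near-tight in the matroid or in its dual. The exceptional matroid $R_{10}$ is handled by transpositions of six symbols.

\paragraph{Comparison with the Earlier Proof}
The only earlier proof of these bounds that we know of is that of~\cite{bms}, and several ideas are taken from it: the reduction along tight sets, the strengthenings in which an element is avoided or exchanged last (used there for graphs), the appearance of a 4-regular graph, and the division of the sequence into three phases. Our lifting lemma generalizes their treatment of triads and the way they splice sequences in the proof of Gabow's conjecture. With it, we no longer need separate merging arguments for 2-sums, triads and 3-sums, a separate induction for graphs, the description of the bases of a 3-sum, or their special partition of 4-regular graphs. We also do not need the refined decomposition theorem of Aprile and Fiorini~\cite{af}, $\Delta$--$Y$ exchanges, or McGuinness's description of the dual of a 3-sum~\cite{mcguinness}. No result of~\cite{bms} is assumed.

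\subsection{Related Work}
\label{sec:related}

Farber, Richter and Shank~\cite{frs} proved Conjecture~\ref{conj:white} for graphic and cographic matroids. The use of a vertex of degree three goes back to their work. Blasiak~\cite{blasiak} treated sequences of any length in graphic matroids, and Komarath and Rahul~\cite{kr} recently gave a polynomial bound on the number of exchanges in that setting. Ercan~\cite{ercan} extended the connectivity statement for regular matroids to sequences of any length. Knauer and Mart\'inez-Sandoval~\cite{kms} studied the graph formed by the partitions of $R_{10}$ into two bases.

For the graphic case of Conjecture~\ref{conj:gabow}, see Cordovil and Moreira~\cite{cm} and the references in~\cite{bms}. Prescribing the last element is a special case of a conjecture of Kotlar and Ziv~\cite{kz} on serial exchanges of subsets.

\paragraph{Paper Organization}
Section~\ref{sec:prelim} fixes notation and states the results that we quote. Section~\ref{sec:reductions} contains the reductions, all of which are valid for arbitrary matroids. Section~\ref{sec:structure} deals with $R_{10}$ and finds a near-tight set in the remaining regular matroids. The theorems are proved in Section~\ref{sec:proofs}.

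\section{Preliminaries}
\label{sec:prelim}

\paragraph{Matroids and Connectivity}
We follow the terminology of~\cite{oxley}. Unless stated otherwise, $M$ is a matroid with ground set $E$, rank function $r(\cdot)$ and rank $r$. Its connectivity function is
\[
\lambda(A)=r(A)+r(E-A)-r=r(A)+r_{M^*}(A)-|A|.
\]
Thus $M$ and $M^*$ have the same connectivity function, and $\lambda(A)<|A|$ if $A$ contains a circuit or a cocircuit. The matroid is \emph{3-connected} if $\lambda(A)\geq\min\{|A|,|E-A|,2\}$ for all $A\subseteq E$. A \emph{triangle} is a circuit of size three. Graphs may have parallel edges, and $\delta(v)$ is the set of edges at a vertex $v$.

\paragraph{Colorings}
A \emph{coloring} of $M$ is an ordered partition $(X_1,X_2)$ of $E$ into two bases; the elements of $X_i$ have \emph{color} $i$. A matroid that has a coloring is a \emph{block matroid}. A block matroid and its dual have the same colorings, and hence the same symmetric exchanges. The \emph{length} of a sequence of symmetric exchanges is the number of its steps, and its \emph{width} is the largest number of steps that use the same element. A \emph{reversal} of $(X_1,X_2)$ is a sequence of length $r$ that leads to $(X_2,X_1)$. It necessarily uses every element exactly once.

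In a block matroid, the \emph{slack} of a set $A$ is $s_M(A)=2r(A)-|A|$. It is nonnegative, since $A$ is the union of two independent sets. The two formulas for $\lambda$ give
\begin{equation}\label{eq:slack}
s_M(A)+s_M(E-A)=2\lambda(A)=s_M(A)+s_{M^*}(A).
\end{equation}
We call $A$ \emph{tight} if $s_M(A)=0$ and $\emptyset\neq A\neq E$. We call it \emph{near-tight} if $s_M(A)=1$ and $|A|,|E-A|\geq 3$. By~\eqref{eq:slack}, a set is tight or near-tight in $M$ exactly when its complement is so in $M^*$.

\paragraph{Decomposition of Regular Matroids}
The matroid $R_{10}$ is represented by the ten vectors of $GF(2)^5$ with exactly three nonzero entries. It is isomorphic to its dual, has no triangle, and is neither graphic nor cographic. We use Seymour's decomposition theorem~\cite{seymour} in the following form.

\begin{thm}[Seymour]\label{thm:seymour}
If a 3-connected regular matroid is not graphic, not cographic and not isomorphic to $R_{10}$, then it has a set $A$ with $\lambda(A)=2$ and $|A|,|E-A|\geq 4$.
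\end{thm}

When $M$ is binary, we fix a representation over $GF(2)$ and treat its elements as vectors. For $A\subseteq E$, the space $\spa(A)\cap\spa(E-A)$ has dimension $\lambda(A)$. Let $T_A$ be the set of its nonzero vectors, regarded as new elements, and let $N_A$ be the binary matroid on $A\cup T_A$. If $\lambda(A)=2$, then $T_A$ is a triangle of $N_A$. If also $|A|,|E-A|\geq 4$, then $M$ is the 3-sum of $N_A$ and $N_{E-A}$, and the following standard fact applies; see~\cite[(2.6) and (4.1)]{seymour} or~\cite[Section~9.3]{oxley}.

\begin{lem}[Seymour]\label{lem:minor}
If $M$ is a 3-connected binary matroid, $\lambda(A)=2$ and $|A|,|E-A|\geq 4$, then $N_A$ is isomorphic to a minor of $M$.
\end{lem}

\paragraph{Two Classical Results}
In any coloring, every element takes part in some symmetric exchange~\cite{brualdi}. A graph with $n$ vertices and $2n-2$ edges is the union of two disjoint spanning trees if every nonempty vertex set $U$ induces at most $2|U|-2$ edges~\cite{nw}.

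\section{Reductions Along Tight and Near-Tight Sets}
\label{sec:reductions}

In this section, $M$ is an arbitrary block matroid.

\subsection{Splitting Along a Tight Set}
\label{sec:tight}

\begin{lem}\label{lem:tight}
If $Z$ is tight, then the colorings of $M$ are exactly the unions of a coloring of $M|Z$ and a coloring of $M/Z$.
\end{lem}
\begin{proof}
Since $|Z|=2r(Z)$, both classes of a coloring meet $Z$ in a basis of $M|Z$. A set that meets $Z$ in a basis of $M|Z$ is a basis of $M$ if and only if its remaining elements form a basis of $M/Z$.
\end{proof}

Hence exchange sequences of $M|Z$ and $M/Z$ can be performed in $M$ one after the other, in either order.

\subsection{Shrinking a Near-Tight Set}
\label{sec:near}

Let $A$ be near-tight, and put
\[
B=E-A,\qquad k=r(A),\qquad m=r-k+1.
\]
Then $|A|=2k-1$ and $|B|=2m-1$, so $2\leq k,m<r$. For $P\subseteq A$ and $Q\subseteq B$, write $\oP=A-P$ and $\oQ=B-Q$.

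If $P$ is a basis of $M|A$ and $Q$ is a basis of $M/A$, then $P\cup Q$ is a basis of $M$. We say that such sets $P$ and $Q$ \emph{match} if $\oP\cup\oQ$ is also a basis. In this case we call $P$ and $Q$ \emph{feasible}, and $\langle P,Q,i\rangle$ denotes the coloring in which $P\cup Q$ has color $i$. Every coloring has this form, because one of its classes contains $k$ elements of $A$.

If $P$ is feasible, then $\oP$ is independent of size $k-1$, so $\oP+e$ is a basis of $M|A$ for some $e\in P$. If $Q$ is feasible, then $\oQ$ spans $M/A$ and has size $r-k+1$, so $\oQ-f$ is a basis of $M/A$ for some $f\in\oQ$. For any such $e$ and $f$, define the \emph{outer} and \emph{inner minors}
\[
M^P=(M/\oP)|(B+e)\qquad\text{and}\qquad M_Q=(M/(\oQ-f))|(A+f).
\]

\begin{lem}\label{lem:minors}
The minors $M^P$ and $M_Q$ are block matroids of ranks $m$ and $k$, respectively. Up to the order of the two classes,
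\begin{enumerate}[label=(\alph*)]\itemsep0em
\item the colorings of $M^P$ are the pairs $(Q+e,\oQ)$ such that $Q$ matches $P$;
\item the colorings of $M_Q$ are the pairs $(P,\oP+f)$ such that $P$ matches $Q$.
\end{enumerate}
\end{lem}
\begin{proof}
As $P$ is feasible, a set $S\subseteq B+e$ is a basis of $M^P$ exactly when $\oP\cup S$ is a basis of $M$. For $S=Q+e$, this means that $Q$ is a basis of $M/A$. For $S=\oQ$, it means that $\oP\cup\oQ$ is a basis of $M$. This proves (a).

Similarly, a set $S\subseteq A+f$ is a basis of $M_Q$ exactly when $S\cup(\oQ-f)$ is a basis of $M$. For $S=P$, this means that $P$ is a basis of $M|A$. For $S=\oP+f$, it means that $\oP\cup\oQ$ is a basis of $M$. This proves (b).
\end{proof}

Thus $\langle P,Q,i\rangle$ \emph{corresponds} to a coloring of $M^P$ that agrees with it on $B$ and gives $e$ the color $i$. It also corresponds to a coloring of $M_Q$ that agrees with it on $A+f$. Every coloring of either minor arises in this way. Consequently,
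\begin{equation}\label{eq:avoid}
\text{an exchange of $M^P$ avoiding $e$, or of $M_Q$ avoiding $f$, is also an exchange of $M$}
\end{equation}
between the corresponding colorings. The next lemma takes care of the exchanges that use $e$.

\begin{lem}[Lifting lemma]\label{lem:lift}
Suppose that every coloring of every inner minor has a reversal whose last step uses $f$. Let $\sigma$ be an exchange sequence of length $\ell$ in $M^P$ that uses $e$ exactly $u$ times. Then the corresponding colorings of $M$ are connected by a sequence of length $\ell+u(k-1)$ that uses each element of $A$ exactly $u$ times, and each element of $B$ as often as $\sigma$ does. An element of $B$ used in the last step of $\sigma$ is used in the last step of the new sequence.
\end{lem}
\begin{proof}
By~\eqref{eq:avoid}, we can keep the steps that avoid $e$. Up to the names of the colors, any other step leads from $(Q+e,\oQ)$ to $(Q+f,\oQ-f+e)$ for some $f\in\oQ$. By Lemma~\ref{lem:minors}(a), $\oQ-f$ is a basis of $M/A$, so this element $f$ can be used to define $M_Q$. The corresponding colorings of $M$ are
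\[
\bigl(P\cup Q,\ \oP\cup\oQ\bigr)\qquad\text{and}\qquad\bigl(\oP\cup(Q+f),\ P\cup(\oQ-f)\bigr),
\]
and they differ exactly on $A+f$. Take a reversal of $(P,\oP+f)$ in $M_Q$ whose last step uses $f$, and perform the same $k$ exchanges in $M$. The first $k-1$ of them avoid $f$, so they are valid by~\eqref{eq:avoid}. The last one produces the second coloring displayed above, so it is valid too. We have replaced one step by $k$ steps that use each element of $A+f$ once and use $f$ last.
\end{proof}

\section{The Structure of Regular Block Matroids}
\label{sec:structure}

\subsection{The Matroid \texorpdfstring{$R_{10}$}{R10}}
\label{sec:r10}

\begin{lem}\label{lem:r10}
Let $h$ be an element of $R_{10}$. Every coloring has a reversal whose last step uses $h$. Any two colorings that agree on $h$ are connected by at most $8$ exchanges avoiding $h$.
\end{lem}
\begin{proof}
Let $\Omega=\{0,\dots,5\}$, and identify $GF(2)^5$ with $GF(2)^\Omega$ modulo the all-one vector. The elements of $R_{10}$ become the ten partitions of $\Omega$ into two triples, and every permutation of $\Omega$ gives an automorphism. We write $abc$ for the partition containing $\{a,b,c\}$.

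Regard $0ab$ as the edge $ab$ of the complete graph on $\{1,\dots,5\}$. Its vector in $GF(2)^5$ has zeros exactly at $a$ and $b$. Since five degrees cannot all be odd, a set of edges sums to zero exactly when its size and all its degrees are even. Hence the bases are the connected spanning subgraphs with a unique cycle, this cycle being odd. In particular, a 5-cycle and its complement form a coloring. By symmetry, every ordering $x=(x_0,\dots,x_5)$ of $\Omega$ defines a coloring $\cX(x)$ with first class
\[
\{x_0x_1x_2,\ x_0x_2x_3,\ x_0x_3x_4,\ x_0x_4x_5,\ x_0x_5x_1\}.
\]
It depends only on $x_0$ and the undirected cycle $x_1x_2x_3x_4x_5$. Let \emph{move $i$} swap the entries $x_0$ and $x_i$. Applied to $(0,1,2,3,4,5)$, move $1$ turns $\{012,023,034,045,051\}$ into
\begin{equation}\label{eq:bull}
\{102,123,134,145,150\}=\{012,045,025,023,051\},
\end{equation}
so it exchanges $034$ and $025$. By symmetry, every move is a symmetric exchange.

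Every coloring is of the form $\cX(x)$. Indeed, if its first class is not a 5-cycle, then it consists of a 3-cycle and two further edges. These cannot hang from the same vertex of the 3-cycle, as that vertex would be isolated in the second class. They cannot form a pendant path, as the second class would then contain a 4-cycle. So they hang from different vertices, and the first class is~\eqref{eq:bull} up to a permutation of $\{1,\dots,5\}$.

The moves $1,3,4,2,1$ take $(0,1,2,3,4,5)$ to $(0,2,4,1,3,5)$. They replace the 5-cycle by its complement, so they form a reversal. The last step uses one element of each class, and the rotations of the 5-cycle act transitively on each class. This proves the first statement.

For the second, we may assume that $h$ has color $1$ in both colorings. Call $x$ \emph{normal} if $h=x_0x_1x_2$. After rotating the cycles, both colorings are given by normal orderings. At most three moves of types $1$ and $2$ permute the first three entries of a normal ordering arbitrarily. Move $5$ gives $(x_5,x_1,x_2,x_3,x_4,x_0)$, which defines the same coloring as the normal ordering $(x_5,x_4,x_3,x_2,x_1,x_0)$. None of these moves recolors $h$. We can therefore reach any normal ordering in at most $3+1+3+1$ moves: arrange the first triple, turn the ordering around, arrange the other triple, and turn it around again if necessary.
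\end{proof}

\subsection{Finding a Near-Tight Set}
\label{sec:find}

\begin{prop}\label{prop:structure}
Let $M\not\cong R_{10}$ be a regular block matroid of rank $r\geq 3$ without tight sets, and let $h\in E$. After replacing $M$ by $M^*$ if necessary, there is a near-tight set $A\subseteq E-h$ such that one of the following holds:
\begin{enumerate}[label=(\roman*)]\itemsep0em
\item $\lambda(A)=1$; \label{it:two}
\item $A$ is a triangle; \label{it:tri}
\item $M$ is neither graphic nor cographic, $\lambda(A)=2$, and $N_A$ is the graphic matroid of a connected simple 4-regular graph. \label{it:four}
\end{enumerate}
\end{prop}
\begin{proof}
The hypotheses are invariant under duality, and every triangle is near-tight as $r\geq 3$.

Suppose that $M$ is not 3-connected. Choose $A$ with $\lambda(A)<\min\{|A|,|E-A|,2\}$ and $h\notin A$. Both $A$ and $E-A$ have positive slack, so by~\eqref{eq:slack} both slacks are $1$ and $\lambda(A)=1$. The two sets have odd size at least two, hence \ref{it:two} holds. From now on, $M$ is 3-connected.

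Suppose that $M$ or $M^*$ is graphic, say $M^*$ is the matroid of a connected graph. This graph has $r+1$ vertices, $2r$ edges and minimum degree at least three, so it has at least four vertices of degree three. If $v$ is one of them that is not an end of $h$, then $\delta(v)$ is a triangle of $M$, and \ref{it:tri} holds.

Otherwise, Theorem~\ref{thm:seymour} gives a set $A_0\subseteq E-h$ with $\lambda(A_0)=2$ and $|A_0|,|E-A_0|\geq 4$. Let $A\subseteq A_0$ be inclusionwise minimal subject to $|A|\geq 3$ and $\lambda(A)\leq 2$, and let $B=E-A$. Then $\lambda(A)=2$, and by~\eqref{eq:slack} we may assume that $s_M(A)\leq 2$. If $|A|=3$, then $r(A)\leq 2$ and $A$ is a triangle. So let $|A|\geq 4$. Minimality and 3-connectivity give
\begin{equation}\label{eq:min}
\lambda(C)\geq\min\{|C|,3\}\qquad\text{for every }C\subsetneq A.
\end{equation}
In particular, $\lambda(A-a)>\lambda(A)$ for every $a\in A$, which means that
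\begin{equation}\label{eq:span}
a\in\spa(A-a)\qquad\text{and}\qquad a\notin\spa(B).
\end{equation}
Put $N=N_A$ and $T=T_A$. The matroid $N$ is regular by Lemma~\ref{lem:minor} and simple by~\eqref{eq:span}. For $C\subseteq A$, a vector of $\spa(C)$ lies in $\spa((A-C)\cup B)$ exactly when it lies in $\spa((A-C)\cup T)$. Hence $\lambda_N(C)=\lambda(C)$, and~\eqref{eq:min} holds in $N$ as well.

\begin{cl}\label{cl:basic}
$N$ is 3-connected, and it is graphic or cographic.
\end{cl}
\begin{proof}
Let $(C,D)$ be a partition of $A\cup T$, named so that $|C\cap T|\leq 1$, and let $C'=C-T$. Since $D$ spans $T$, we have $\lambda_N(C)\geq\lambda_N(C')$. There are four cases.
\begin{itemize}\itemsep0em
\item If $C'=A$, then $\lambda_N(C)\geq 2$ and $|D|\leq 3$.
\item If $C'\neq A$ and $|C'|\geq 3$, then $\lambda_N(C)\geq 3$ by~\eqref{eq:min}.
\item If $|C'|=2$, then $\lambda_N(C)\geq 2$ by~\eqref{eq:min}, and $|C|\leq 3$.
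\item If $|C'|\leq 1$, then $|C|\leq 2$. So $C$ is independent, $D$ spans $N$ by~\eqref{eq:span}, and $\lambda_N(C)=|C|$.
\end{itemize}
Thus $N$ is 3-connected, and $\lambda_N(C)\geq 3$ whenever $|C|,|D|\geq 4$. Since $N$ has a triangle, it is not $R_{10}$, and the claim follows from Theorem~\ref{thm:seymour}.
\end{proof}

Let $G$ be a connected graph whose graphic matroid is $N$ or $N^*$, and let $k=r(A)$. The graph is simple, has $|A|+3$ edges and has minimum degree at least three. If a vertex $v$ is not incident with $T$, then $\delta(v)\subseteq A$ and $\lambda_N(\delta(v))<|\delta(v)|$, so $v$ has degree at least four by~\eqref{eq:min}.

Suppose first that $N^*$ is the graphic matroid of $G$. Then $G$ has $|A|+4-k$ vertices and $T$ is a cut. If $t$ vertices are incident with $T$, then $2(|A|+3)\geq 4(|A|+4-k)-t$, that is, $t\geq 10-2s_M(A)\geq 6$. So the three edges of $T$ are pairwise disjoint. Each side of the cut contains three of their ends, each of degree at least three, and therefore induces at least three edges. The set $C\subsetneq A$ of edges induced by one side shares only three vertices with the other edges. Hence $\lambda_N(C)\leq 2$, contradicting~\eqref{eq:min}.

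So $N$ is the graphic matroid of $G$, which has $k+1$ vertices, and $T$ is a 3-cycle. By~\eqref{eq:span}, the edges of $A$ form a connected spanning subgraph without bridges. Hence the three vertices of $T$ also have degree at least four in $G$. This gives $2(|A|+3)\geq 4(k+1)$, that is, $s_M(A)\leq 1$. As $A$ is not tight, equality holds. Thus $A$ is near-tight and $G$ is 4-regular, which is \ref{it:four}.
\end{proof}

Theorem~\ref{thm:gabow} needs only the existence of $A$. For Theorem~\ref{thm:white}, we also use the following consequences of \ref{it:two}--\ref{it:four}.

\begin{lem}\label{lem:match}
Let $M$ and $A$ be as in Proposition~\ref{prop:structure}. In case \ref{it:two}, every feasible $P$ matches every feasible $Q$. In cases \ref{it:tri} and \ref{it:four}, any two feasible sets $Q,Q'$ are matched by a common $P$. The inner minors have rank two in case \ref{it:tri}, and they are graphic in case \ref{it:four}.
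\end{lem}
\begin{proof}
Let $Q$ be feasible. The span of $E$ is the direct sum of $\spa(A)$ and $\spa(\oQ-f)$. Let $w_Q$ be the component of $f$ in $\spa(A)$. It lies in $\spa(\oQ)\subseteq\spa(B)$, and it is nonzero because $\oQ$ is independent. Hence $w_Q\in T_A$, and $M_Q$ is the restriction of $N_A$ to $A+w_Q$, with $w_Q$ playing the role of $f$. This gives the last sentence of the lemma. It also shows that a basis $P$ of $M|A$ matches $Q$ exactly when $\oP+w_Q$ is a basis of $N_A$.

In case \ref{it:two}, $T_A$ has only one element, so this condition does not depend on $Q$. In case \ref{it:tri}, let $\oP$ consist of one of the three vectors of $A$ that is different from $w_Q$ and $w_{Q'}$.

In case \ref{it:four}, let $G$ be the 4-regular graph. The edges $w_Q$ and $w_{Q'}$ of the 3-cycle $T_A$ have a common end $v$. Let $vx$ and $vy$ be the two edges of $A$ at $v$. Obtain $H$ from $G$ by deleting $T_A$ and $v$ and adding a new edge $g=xy$. Then $H$ has $k$ vertices and $2k-2$ edges. As $M$ has no tight set, a set $U$ of at least two vertices induces at most $2|U|-3$ edges of $A$, and so at most $2|U|-2$ edges of $H$. Hence $H$ is the union of disjoint spanning trees $F_1$ and $F_2$, where $g\in F_1$. Now $P=F_1-g+vx+vy$ is a spanning tree of $G$, and $\oP=F_2$ becomes a spanning tree of $G$ when any edge at $v$ is added. So $P$ matches both $Q$ and $Q'$.
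\end{proof}

\section{Constructing the Exchange Sequences}
\label{sec:proofs}

We first construct the sequences, and discuss the running time in Section~\ref{sec:algo}.

\subsection{Proof of Gabow's Conjecture for Regular Matroids}
\label{sec:gabow}

\begin{proof}[Proof of Theorem~\ref{thm:gabow}]
After deleting the elements outside $X_1\cup X_2$, the pair $\cX=(X_1,X_2)$ is a coloring of a regular block matroid $M$. We use induction on $r$. The case $r=1$ is trivial. If $r=2$, apply an exchange using $h$ to $(X_2,X_1)$. The result is one exchange away from $\cX$, and this gives the required reversal.

Let $r\geq 3$. If $Z$ is a tight set, then by Lemma~\ref{lem:tight} we can reverse the colorings of $M|Z$ and $M/Z$ in turn, finishing with the one that contains $h$. If $M\cong R_{10}$, use Lemma~\ref{lem:r10}. Otherwise, after dualizing if necessary, Proposition~\ref{prop:structure} gives a near-tight set $A\subseteq E-h$. Write $\cX=\langle P,Q,i\rangle$. By induction, the corresponding coloring of $M^P$ has a reversal whose last step uses $h$, and the hypothesis of Lemma~\ref{lem:lift} holds. This reversal uses $e$ once, so it lifts to a sequence of length $m+k-1=r$ from $\langle P,Q,i\rangle$ to $\langle P,Q,3-i\rangle=(X_2,X_1)$. Its last step uses $h$.
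\end{proof}

\subsection{Proof of White's Conjecture for Basis Pairs of Regular Matroids}
\label{sec:white}

For a regular block matroid $M$ of rank $r$, define
\[
c(M)=\begin{cases}
1 & \text{if $r\leq 2$,}\\
2 & \text{if $r\geq 3$ and $M$ is graphic or cographic,}\\
4 & \text{otherwise.}
\end{cases}
\]
This number is invariant under duality and does not increase when we pass to a minor that is a block matroid.

\begin{thm}\label{thm:rooted}
Let $\cX$ and $\cY$ be colorings of a regular block matroid $M$ that agree on an element $h$, and let $c=c(M)$. Then there is an exchange sequence from $\cX$ to $\cY$ that avoids $h$, has width at most $c(r-1)$, and has length at most $c\binom r2$.
\end{thm}
\begin{proof}
We use induction on $r$. If $r=1$, then $\cX=\cY$. If $r=2$, then the class of $h$ has only one other element, so at most one exchange is needed. Let $r\geq 3$. If $M\cong R_{10}$, use Lemma~\ref{lem:r10}.

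Suppose that $Z$ is a tight set. Name the minors $M|Z$ and $M/Z$ as $M_1$ and $M_2$ so that $M_1$ contains $h$, and let $r_1,r_2\geq 1$ be their ranks. Pick an element $h'$ of $M_2$. If $\cX$ and $\cY$ disagree on $h'$, first reverse the coloring of $M_2$ using Theorem~\ref{thm:gabow}. Then apply induction to $M_1$ with $h$ and to $M_2$ with $h'$. By Lemma~\ref{lem:tight}, this gives a sequence in $M$ of width at most $\max\{c(r_1-1),c(r_2-1)+1\}\leq c(r-1)$ and length at most $c\binom{r_1}2+c\binom{r_2}2+r_2\leq c\binom r2$.

Otherwise, after dualizing if necessary, take the set $A\subseteq E-h$ of Proposition~\ref{prop:structure}. Write $\cX=\langle P,Q,i\rangle$ and $\cY=\langle P',Q',j\rangle$. By Lemma~\ref{lem:match}, some $P''$ matches both $Q$ and $Q'$; in case \ref{it:two} we take $P''=P'$. We proceed in three phases:
\[
\langle P,Q,i\rangle\ \longrightarrow\ \langle P'',Q,i\rangle\ \longrightarrow\ \langle P'',Q',j\rangle\ \longrightarrow\ \langle P',Q',j\rangle .
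\]

The two ends of the first phase correspond to colorings of $M_Q$ that agree on $f$. By induction, they are connected by a sequence avoiding $f$. By~\eqref{eq:avoid}, this is also a sequence in $M$, and it uses only elements of $A$. The third phase is obtained in the same way from $M_{Q'}$. In case \ref{it:two}, the third phase is empty. In cases \ref{it:tri} and \ref{it:four}, Lemma~\ref{lem:match} gives $c(M_Q),c(M_{Q'})\leq c/2$. So in all cases, these two phases together have width at most $c(k-1)$ and length at most $c\binom k2$.

The two ends of the second phase correspond to colorings of $M^{P''}$ that agree on $h$. By induction, they are connected by a sequence that avoids $h$, has width at most $c(m-1)$, and has length at most $c\binom m2$. The hypothesis of Lemma~\ref{lem:lift} holds by Theorem~\ref{thm:gabow}. The lifted sequence still avoids $h$ and has width at most $c(m-1)$, and it is longer by at most $c(m-1)(k-1)$ steps.

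Altogether, the width is at most $c(k-1)+c(m-1)=c(r-1)$, and the length is at most
\[
c\binom k2+c\binom m2+c(k-1)(m-1)=c\binom{k+m-1}{2}=c\binom r2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:white}]
Let $\cX=(X_1,X_2)$, and assume that $\cX\neq\cY$. Contract $X_1\cap X_2$ and delete the elements outside $X_1\cup X_2$. By compatibility, $\cX$ and $\cY$ become colorings of a regular block matroid of rank at most $r$, and any exchange sequence between these colorings also transforms $\cX$ into $\cY$. If the colorings agree on some element, then Theorem~\ref{thm:rooted} gives a sequence of width at most $4(r-1)$ and length at most $2r(r-1)$. If they agree nowhere, then Theorem~\ref{thm:gabow} gives a sequence of width $1$ and length at most $r$, which is within these bounds since $r\geq 2$.
\end{proof}

\subsection{Algorithmic Aspects}
\label{sec:algo}

The fundamental circuits with respect to one basis give a binary representation of the matroid, using $O(|E|^2)$ oracle calls. No further calls are needed.

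Each induction step takes polynomial time apart from its recursive calls. The functions $s_M$ and $\lambda$ are submodular, so they can be minimized in polynomial time over the sets that contain one given set and avoid another~\cite{gls}. By trying all prescribed sets of size at most four, we can find a tight set, a violation of 3-connectivity, or the set $A_0$ in Proposition~\ref{prop:structure}. In the same way, we can test whether the current candidate for $A$ has a proper subset $C$ with $|C|\geq 3$ and $\lambda(C)\leq 2$. Repeating this test yields a minimal $A$. Graphic binary matroids can be recognized and realized in polynomial time~\cite{bc}, and the trees in Lemma~\ref{lem:match} are found by matroid partition~\cite{edmonds}. The base cases have constant size.

It remains to count the recursive calls. Give an instance the weight $r-1$ in the proof of Theorem~\ref{thm:gabow}, and the weight $c(M)(r-1)$ in the proof of Theorem~\ref{thm:rooted}. In both recursions, an instance has at most three children. The children have smaller rank, their weights add up to at most the weight of the parent, and an instance of weight zero has no children. Hence there are at most $r$ levels, with $O(r)$ instances on each. Finally, each instance of Theorem~\ref{thm:rooted} invokes the algorithm of Theorem~\ref{thm:gabow} at most $4r$ times. This completes the proofs of Theorems~\ref{thm:white} and~\ref{thm:gabow}.

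\section{Conclusions}
\label{sec:conc}

Both theorems follow from one lifting lemma, once a suitable near-tight set has been found. The lemma also says something beyond regular matroids. Since the complement of a near-tight set is near-tight in the dual, we can always arrange that the prescribed element lies outside it. The proof in Section~\ref{sec:gabow} therefore shows that a block matroid of minimum rank violating the conclusion of Theorem~\ref{thm:gabow}, if there is one, has neither a tight nor a near-tight set.

We end with two questions.
\begin{enumerate}\itemsep0em
\item By Proposition~\ref{prop:structure}, $R_{10}$ is the only regular block matroid of rank at least three with neither a tight nor a near-tight set. Can this be proved without Seymour's theorem? Such a proof would remove the decomposition theorem from the proof of Gabow's conjecture for regular matroids.
\item Hamidoune proposed that $r$ exchanges suffice between compatible basis pairs; see~\cite{cm}. Larson's example refutes this in general. Is it true for regular matroids, or is there at least a bound linear in $r$?
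\end{enumerate}

\end{document}
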